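\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[shortlabels]{enumitem}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bT}{\mathbf T}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\spa}[1]{\langle #1\rangle}

\title{On Brauer characters, automorphisms and extendibility\\ in groups of Lie type}
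\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a normal subgroup $N$ of prime power index in a finite group $X$, we show that the irreducible Brauer characters of $N$ embed $X$-equivariantly into its ordinary irreducible characters, preserving blocks and obstructions to extendibility. We deduce that Sp\"ath's Condition $A(\infty)$ holds for the Brauer characters of the quasi-simple simply connected groups of Lie type, in all types and at all primes, with no hypothesis on decomposition matrices. We then use semisimple classes of the dual group to find which obstructions occur. This yields a classification of the almost simple groups in which every irreducible character of the socle extends to its inertia group.
\end{abstract}

\section*{Introduction}

Reducing a problem on characters to simple groups requires two pieces of information about a character of a quasi-simple group $G$: its stabilizer in $\Out(G)$, and the obstruction to extending it to that stabilizer. For groups of Lie type both are governed by Sp\"ath's Condition $A(\infty)$. It was established for ordinary characters in \cite{CS17a,CS17b,CS19,Sp25} and is a main ingredient in the proof of the McKay conjecture \cite{CS24}. The last case, type $\mathsf D$, relies on the study by Cabanes and Sp\"ath of automorphisms acting on semisimple classes \cite{CS22}. Their splitting of centralizers has since been extended to all reductive groups by Digne and Michel \cite{DM25}.

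The analogue of $A(\infty)$ for Brauer characters appears as a hypothesis in work on the inductive form of Alperin's weight conjecture \cite{BS22,FLZ22}. The usual approach is through a unitriangular basic set that is stable under automorphisms, see \cite{FLZ23} for type $\mathsf A$ and \cite{FS23}. For recent work on the inductive condition in types $\mathsf B$ and $\mathsf C$, see \cite{Zh26}. We prove the modular condition in all cases (Theorem~\ref{ThB}) by showing that it follows from the ordinary one for arbitrary finite groups.

The tool is Theorem~\ref{ThA}, an equivariant injection from Brauer characters to ordinary characters that exists for one Sylow subgroup of the acting group at a time. It is a partial substitute for Isaacs' canonical lifts in $\ell$-solvable groups \cite{Is74}, and we have not found it in the literature. The idea of comparing the two permutation lattices has been used before in the presence of a basic set, see \cite{CS13}. Here the basic set is replaced by the classical Brauer lift.

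Condition $A(\infty)$ does not say that a character extends to its whole inertia group. Malle \cite{Ma17} singled out the further problem of finding the character degrees of almost (quasi-)simple groups. A formula for the obstruction, and hence for these degrees, follows quickly from $A(\infty)$ and the equivariant Jordan decomposition (Proposition~\ref{degrees}). We go on to determine which obstructions occur for simple groups. This leads to the classification in Theorem~\ref{ThC}, where the classes of \cite[Cor.~3.2]{CS22} account for one of the cases.

All our results are on the global side. We do not treat weights, and we do not claim a new case of a local-global conjecture.

\section{Notations and main theorems}

Let $\ell$ be a prime and $k=\overline{\FF}_\ell$. We write $\IBr(N)$ for the set of irreducible $\ell$-Brauer characters of a finite group $N$, and $d_{\chi\varphi}$ for the decomposition numbers. For a finite abelian group $A$ and a prime $r$ we write $A=A_r\times A_{r'}$.

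Let $N\lhd X$, let $\theta$ be in $\Irr(N)$ or $\IBr(N)$, and let $U\le X_\theta/N$. The factor set of a projective representation associated with $\theta$ defines the \emph{Clifford class} $c_U(\theta)$, which lies in $H^2(U,\CC^\times)$ or $H^2(U,k^\times)$ respectively. It is trivial if and only if $\theta$ extends to the preimage of $U$, and this can be tested on the Sylow subgroups of $U$ (see \cite[Ch.~11]{Is76} and \cite[Ch.~8]{Na98}). Reduction of roots of unity gives a homomorphism $H^2(U,\CC^\times)\to H^2(U,k^\times)$, $c\mapsto\overline c$.

\begin{theo}\label{ThA}
Let $N\lhd X$ be finite groups such that $X/N$ is an $r$-group for some prime $r$, possibly equal to $\ell$. Then there is an $X$-equivariant injection
$$\Omega\colon\IBr(N)\longrightarrow\Irr(N)$$
such that for every $\varphi\in\IBr(N)$, with $\chi=\Omega(\varphi)$ and $U=X_\varphi/N=X_\chi/N$,
\begin{enumerate}[(a),nosep]
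\item $d_{\chi\varphi}$ is prime to $r$, so that $\chi$ and $\varphi$ lie in the same block;
\item $c_U(\varphi)=\overline{c_U(\chi)}$.
\end{enumerate}
\end{theo}

Suppose that $N\lhd\wt N$ has abelian quotient $A$, and that a finite group $E$ acts on $\wt N$ and stabilizes $N$. We call an irreducible ordinary or Brauer character $\theta$ of $N$ \emph{standard} if
$$(A\rtimes E)_\theta=A_\theta\rtimes E_\theta\quad\text{and $\theta$ extends both to $\wt N_\theta$ and to $N\rtimes E_\theta$.}$$
The first condition means that $E_\theta$ is the full stabilizer in $E$ of the $A$-orbit of $\theta$.

Now let $\bG$ be a simple simply connected algebraic group over $\FF=\overline\FF_p$, with a pinning and maximal torus $\bT$. Let $F_p$ be the standard Frobenius endomorphism and $\Gamma$ the group of automorphisms preserving the pinning. Let $F=F_p^f\gamma_0$ with $f\ge1$ and $\gamma_0\in\Gamma$. We put $q=p^f$ and $G=\bG^F$, and assume that $S=G/\Z(G)$ is simple. Let $\wt\bG$ be the central product of $\bG$ and $\bT$ over $\Z(\bG)$, and let $\bH$ be the adjoint group. The group
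$$E:=(\spa{F_p}\times \mathrm C_\Gamma(\gamma_0))/\spa F$$
acts on $G$, on $\wt G=\wt\bG^F$ and on $H=\bH^F\cong\wt G/\Z(\wt G)$. The elements of $\mathrm C_\Gamma(\gamma_0)\le E$ are called \emph{graph automorphisms}. We use the following form of Condition $A(\infty)$, proved in \cite{CS17a,CS17b,CS19} and \cite[Thm.~A]{Sp25}, combined with Lusztig's theorem \cite{Lu88} that restriction from $\wt G$ to $G$ is multiplicity free:
\begin{equation}\label{Ainf}
\text{every $\wt G$-orbit in $\Irr(G)$ contains a standard character.}
\end{equation}

\begin{theo}\label{ThB}
For every prime $\ell$, every $\wt G$-orbit in $\IBr(G)$ contains a standard Brauer character. In particular there is an $E$-stable $\wt G$-transversal in $\IBr(G)$ all of whose elements $\varphi$ extend to $G\rtimes E_\varphi$.
\end{theo}

Put $D=H/S$. In Theorem~\ref{ThC} and in Sections 4 and 5 we leave out types $\mathsf B_2$ and $\mathsf F_4$ for $p=2$ and type $\mathsf G_2$ for $p=3$. Then $\Out(S)=D\rtimes E$ by \cite[2.5.12]{GLS3}. Viewing the alternating group of degree $6$ as $\mathrm{PSL}_2(9)$, every non-abelian simple group not covered by this setting has a cyclic outer automorphism group, and extendibility is automatic for it.

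\begin{theo}\label{ThC}
For $S\le X\le\Aut(S)$ the following are equivalent.
\begin{enumerate}[(i),nosep]
\item Every $\chi\in\Irr(S)$ extends to $X_\chi$.
\item For every prime $\ell$, every $\varphi\in\IBr(S)$ extends to $X_\varphi$.
\item For every prime $r$, a Sylow $r$-subgroup $V$ of $X/S$ satisfies one of the following:
\begin{enumerate}[(a),nosep]
\item $V$ is cyclic or generalized quaternion;
\item $V$ is $\Out(S)$-conjugate to a subgroup of $E$, and $r\neq2$ or $4\nmid|D|$;
\item $S=\mathrm P\Omega^+_{4m}(q)$ with $m\ge2$ and $q$ odd, and $V\le D\rtimes\spa\gamma$ for some graph automorphism $\gamma$ of order $2$.
\end{enumerate}
\end{enumerate}
\end{theo}

The case $X=\Aut(S)$ and multiplicity free restrictions are treated in the last section.

\section{Lifting of Brauer characters and automorphisms}

In this section $N\lhd X$ are arbitrary finite groups.

\begin{lem}\label{det}
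If $\chi\in\Irr(N)$ and $\varphi\in\IBr(N)$ are invariant under $U\le X/N$, then the order of $\overline{c_U(\chi)}\,c_U(\varphi)^{-1}$ divides $d_{\chi\varphi}$.
\end{lem}

\begin{proof}
We may assume $U=X/N$. Choose a projective representation associated with $\chi$ whose factor set $\alpha$ takes values in a finite group of roots of unity. It is an ordinary representation of the central extension of $X$ defined by $\alpha$, and we reduce it modulo $\ell$. The composition factors are irreducible projective representations of $X$ over $k$ with factor set $\overline\alpha$.

Let $\mathcal Q$ be a projective representation associated with $\varphi$, with factor set $\beta$. By Clifford theory, the composition factors lying over $\varphi$ have the form $\mathcal Q\otimes\mathcal W_j$, where the $\mathcal W_j$ are projective representations of $U$ with factor set $\overline\alpha\beta^{-1}$. Restricting to $N$ gives $\sum_j\dim\mathcal W_j=d_{\chi\varphi}$. Taking the determinant of $\bigoplus_j\mathcal W_j$ shows that $(\overline\alpha\beta^{-1})^{d_{\chi\varphi}}$ is a coboundary.
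\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThA}]
Put $V=X/N$. For $\varphi\in\IBr(N)$, the Brauer lift $g\mapsto\varphi(g_{\ell'})$ is a generalized character of $N$ (see \cite[Ch.~2]{Na98}). Write it as $\sum_\chi b_{\varphi\chi}\chi$. The integers $b_{\varphi\chi}$ and $d_{\chi\varphi}$ do not change when $V$ acts on both indices. Restriction to $\ell$-regular elements gives
\begin{equation}\label{inverse}
\sum_{\chi\in\Irr(N)}b_{\varphi\chi}\,d_{\chi\varphi'}=\delta_{\varphi\varphi'}.
\end{equation}

Fix $U\le V$ and put $W=\mathrm N_V(U)/U$. Let $M$ and $M'$ be the permutation $\FF_rW$-modules on the sets of fixed points $\Irr(N)^U$ and $\IBr(N)^U$. If $\varphi$ and $\varphi'$ are fixed by $U$, the terms in \eqref{inverse} are constant on $U$-orbits. So \eqref{inverse} remains true modulo $r$ when the sum is restricted to $\Irr(N)^U$. Hence the $W$-equivariant map
$$d_U\colon M\to M',\qquad\chi\mapsto\sum_{\varphi\in\IBr(N)^U}d_{\chi\varphi}\,\varphi,$$
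is surjective. With $\sigma=\sum_{w\in W}w$, it therefore maps $\sigma M$ onto $\sigma M'$.

Since $W$ is an $r$-group, the sums over the regular $W$-orbits form bases of $\sigma M$ and $\sigma M'$. In these bases, the entry of $d_U$ belonging to regular orbits $O\subseteq\Irr(N)^U$ and $O'\subseteq\IBr(N)^U$ is $\sum_{\chi\in O}d_{\chi\varphi}$, for any $\varphi\in O'$. By surjectivity there is a non-zero minor of size $\dim\sigma M'$. A non-zero term in its expansion gives an injection $O'\mapsto O$ for which all these entries are non-zero in $\FF_r$. For each $O'$ we can thus choose $\varphi\in O'$ and $\chi\in O$ with $r\nmid d_{\chi\varphi}$.

A proper subgroup of an $r$-group is proper in its normalizer. So a $U$-fixed point of a $V$-set lies in a regular $W$-orbit exactly when its stabilizer in $V$ is $U$. The regular $W$-orbits therefore correspond bijectively to the $V$-orbits with stabilizers conjugate to $U$. For each chosen pair $(\varphi,\chi)$ and each $v\in V$ we set $\Omega({}^v\varphi)={}^v\chi$. Letting $U$ run over representatives of the conjugacy classes of subgroups of $V$, we obtain an equivariant injection satisfying (a). Since $H^2(U,k^\times)$ is an $r$-group, (b) follows from (a) and Lemma~\ref{det}.
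\end{proof}

\begin{cor}\label{maxext}
Let $N\lhd X$ be finite groups and $B$ an $\ell$-block of $N$. If every $\chi\in\Irr(B)$ extends to $X_\chi$, then every $\varphi\in\IBr(B)$ extends to $X_\varphi$.
\end{cor}

\begin{proof}
Let $U$ be a Sylow subgroup of $X_\varphi/N$ and apply Theorem~\ref{ThA} to its preimage. The character $\Omega(\varphi)$ is $U$-invariant and lies in $B$, so $c_U(\Omega(\varphi))=1$. Hence $c_U(\varphi)=1$.
\end{proof}

For $G\lhd\wt G$ this recovers Geck's modular version \cite{Ge93} of Lusztig's theorem.

\section{Standard characters and proof of Theorem B}

We keep $N\lhd\wt N$, $A$ and $E$ as in the definition of standard characters. They are still arbitrary finite groups with $A$ abelian. Let $K$ be $\CC$ for ordinary characters and $k$ for Brauer characters. The following is the usual gluing of extensions, compare \cite[\S2]{Sp12}.

\begin{lem}\label{glue}
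Let $\theta$ be an irreducible ordinary or Brauer character of $N$ that is fixed by $E_0\le E$ and has an extension $\wh\theta$ to $\wt N_\theta$. Define $\lambda_e\in\operatorname{Hom}(A_\theta,K^\times)$ by ${}^e\wh\theta=\lambda_e\wh\theta$ for $e\in E_0$, and let $\beta$ represent $c_{E_0}(\theta)$. Then $\lambda$ is a $1$-cocycle, and the Clifford class of $\theta$ on $A_\theta\rtimes E_0$ is represented by
$$(ae,a'e')\longmapsto\lambda_e({}^ea')\,\beta(e,e').$$
\end{lem}

\begin{proof}
By Gallagher's theorem $\lambda_e$ is well defined, and $\lambda_{ee'}=\lambda_e\,{}^e\lambda_{e'}$. Let $\mathcal R$ afford $\wh\theta$. Let $\mathcal Q$ be a projective representation of $N\rtimes E_0$ associated with $\mathcal R|_N$, with factor set $\beta$. The representation $m\mapsto\mathcal Q(e)\mathcal R(e^{-1}me)\mathcal Q(e)^{-1}$ of $\wt N_\theta$ agrees with $\mathcal R$ on $N$ and affords ${}^e\wh\theta$. By Schur's lemma it equals $\lambda_e\mathcal R$. Thus
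$$\mathcal Q(e)\mathcal R(m)=\lambda_e({}^em)\,\mathcal R({}^em)\mathcal Q(e),$$
and $me\mapsto\mathcal R(m)\mathcal Q(e)$ has the stated factor set.
\end{proof}

We call $\lambda$ a \emph{cocycle of} $\theta$. Varying $\wh\theta$ changes it by an arbitrary coboundary.

\begin{prop}\label{transfer}
If every $A$-orbit in $\Irr(N)$ contains a standard character, then so does every $A$-orbit in $\IBr(N)$.
\end{prop}

\begin{proof}
By Corollary~\ref{maxext}, every $\varphi\in\IBr(N)$ extends to $\wt N_\varphi$. Let $O\subseteq\IBr(N)$ be an $A$-orbit. Let $E_O$ be its stabilizer in $E$, let $A_0$ be the common stabilizer in $A$ of its elements, and put $\overline A=A/A_0$. We need an $E_O$-fixed $\varphi\in O$ with $c_{E_O}(\varphi)=1$.

We first treat a Sylow $r$-subgroup $R$ of $E_O$ and show:
\begin{equation}\label{sylow}
\text{there is an $R$-fixed $\varphi_R\in O$ with $c_R(\varphi_R)=1$.}
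\end{equation}
The number of $A_r$-orbits in $O$ is prime to $r$, so $R$ stabilizes one of them, say $O_r$. Apply Theorem~\ref{ThA} to the preimage of $A_r\rtimes R$ in $\wt N\rtimes E$. Then $\Omega(O_r)$ is an $R$-stable $A_r$-orbit. The $A$-orbit containing it is $R$-stable and contains a standard character $\chi$. So $\chi$ is $R$-fixed and extends to $N\rtimes R$.

The elements $t\in A$ with ${}^t\chi\in\Omega(O_r)$ form an $R$-stable coset of $A_rA_\chi$. Since $R$ acts coprimely on $A_{r'}$, this coset contains an element $t$ centralized by $R$. A lift of $t$ to $\wt N$ normalizes $N\rtimes R$, so ${}^t\chi$ also extends to $N\rtimes R$. By Theorem~\ref{ThA}(b), the Brauer character $\varphi_R=\Omega^{-1}({}^t\chi)$ satisfies \eqref{sylow}.

The set $O$ is a torsor under $\overline A$ with a compatible action of $E_O$. Its class in $H^1(E_O,\overline A)$ is trivial on all Sylow subgroups by \eqref{sylow}, hence is trivial. So $E_O$ fixes some $\varphi_0\in O$. Let $\lambda$ be a cocycle of $\varphi_0$ on $E_O$.

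For $E_1\le E_O$, the $E_1$-fixed elements of $O$ are the ${}^t\varphi_0$ with $t\in\overline A{}^{E_1}$. Lift such a $t$ to $A$ and put $\delta(e)=t^{-1}\,{}^et\in A_0$. The class $c_{E_1}({}^t\varphi_0)$ is the pullback of the Clifford class of $\varphi_0$ along $e\mapsto t^{-1}et=\delta(e)e$. By Lemma~\ref{glue} it differs from $c_{E_1}(\varphi_0)$ by the class of $(e,e')\mapsto\lambda_e({}^e\delta(e'))$. In other words
$$c_{E_1}({}^t\varphi_0)=c_{E_1}(\varphi_0)\,\kappa_{E_1}(t),\qquad\text{where }\kappa_{E_1}(t):=\operatorname{res}[\lambda]\cup\partial t$$
and $\partial\colon H^0(E_1,\overline A)\to H^1(E_1,A_0)$ is the connecting map.

Each $\kappa_{E_1}$ is a homomorphism. Corestriction commutes with $\partial$ and satisfies the projection formula, so $\operatorname{cor}\circ\kappa_R=\kappa_{E_O}\circ\operatorname{cor}$. By \eqref{sylow}, the class $c_R(\varphi_0)$ lies in the image of $\kappa_R$. Its corestriction $c_{E_O}(\varphi_0)^{|E_O:R|}$ therefore lies in the image of $\kappa_{E_O}$. As $r$ varies, the indices $|E_O:R|$ have greatest common divisor $1$. Hence $c_{E_O}(\varphi_0)=\kappa_{E_O}(t)^{-1}$ for some $t\in\overline A{}^{E_O}$, and $\varphi={}^t\varphi_0$ is standard.
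\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThB}]
The first claim follows from \eqref{Ainf} and Proposition~\ref{transfer}. For the second, choose a standard Brauer character in each $(\wt G\rtimes E)$-orbit and take all its $E$-conjugates.
\end{proof}

\section{Semisimple classes and Clifford classes}

Let $\mathbf M$ be $\wt\bG$ or $\bH$, let $M=\mathbf M^F$, and let $M^*=\mathbf M^{*F^*}$ be the dual group. Let $e\in E$ act on $M^*$ by the inverse of its dual. Then $F_p$ acts as the inverse of the standard Frobenius map, and a graph automorphism acts as the graph automorphism with the same permutation of nodes.

We use the Jordan decomposition for groups with connected centre in the form given by \cite[Thm.~7.1]{DM90} and \cite[Thm.~3.1]{CS13}. It is an $E$-equivariant bijection $(s,\psi)\mapsto\chi_{s,\psi}$ onto $\Irr(M)$ from the $M^*$-classes of pairs with $s\in M^*$ semisimple and $\psi$ a unipotent character of $\mathrm C_{M^*}(s)$. It satisfies
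\begin{equation}\label{JD}
\chi_{s,\psi}(1)=|M^*:\mathrm C_{M^*}(s)|_{p'}\,\psi(1)\qquad\text{and}\qquad\chi_{zs,\psi}=z\,\chi_{s,\psi}\quad\text{for }z\in\Z(\mathbf M^*)^{F^*}.
\end{equation}
Here $\Z(\mathbf M^*)^{F^*}$ is identified with $\Irr(\wt G/G)$ or $\Irr(D)$ respectively.

Let $\theta$ be a standard ordinary or Brauer character of $G$. An irreducible $\wt\theta$ of $\wt G$ above $\theta$ is induced from an extension $\wh\theta$ to $\wt G_\theta$. By Clifford theory, $E_\theta$ consists of the $e\in E$ with ${}^e\wt\theta=z_e\wt\theta$ for some linear character $z_e$ of $\wt G/G$, and the restrictions $\lambda_e$ of the $z_e$ to $\wt G_\theta$ form a cocycle of $\theta$. Let $\nu$ be the character of $\Z(\wt G)$ below $\wt\theta$.

In the ordinary case write $\wt\theta=\chi_{s,\psi}$, and let $Z_0\le\Irr(\wt G/G)$ be the stabilizer of $\wt\theta$. Then $\wt G_\theta/G$ is the annihilator of $Z_0$ and $\theta(1)=\wt\theta(1)/|Z_0|$. Moreover $\nu$ is the restriction of any character of a maximal torus dual to $s$. So by \eqref{JD} all these data can be read off from $(s,\psi)$.

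Now let $L$ be a central quotient of $G$ that is normal in a finite group $X$, and let $\theta$ be in $\Irr(L)$ or $\IBr(L)$. By \eqref{Ainf} and Theorem~\ref{ThB}, we may compose $G\to L$ with a diagonal automorphism so that $\theta$ inflates to a standard character. For $u\in X_\theta/L$ choose a representative $x_u$ and an element $y_u=t_ue_u\in\wt G_\theta\rtimes E_\theta$ inducing the same automorphism of $L$, with $x_1=1$ and $y_1=1$. Lift $x_ux_vx_{uv}^{-1}\in L$ to $g_{u,v}\in G$. Then $y_uy_v=\zeta_{u,v}\,g_{u,v}\,y_{uv}$ with $\zeta_{u,v}\in\mathrm C_{\wt G\rtimes E}(G)=\Z(\wt G)$.

\begin{prop}\label{degrees}
The Clifford class of $\theta$ on $X_\theta/L$ is represented by
$$\alpha(u,v)=\nu(\zeta_{u,v})\,\lambda_{e_u}({}^{e_u}t_v).$$
The irreducible ordinary, respectively Brauer, characters of $X$ above $\theta$ have degrees $|X:X_\theta|\,\theta(1)\dim\mathcal W$, where $\mathcal W$ runs over the irreducible projective representations of $X_\theta/L$ with factor set $\alpha^{-1}$.
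\end{prop}

\begin{proof}
Let $\mathcal P$ be the projective representation of $\wt G_\theta\rtimes E_\theta$ from the proof of Lemma~\ref{glue}, with $\beta=1$. Its restriction to $G$ factors through $L$, and $\Z(\wt G)$ acts by $\nu$. So $gx_u\mapsto\mathcal P(g)\mathcal P(y_u)$, for $g\in L$, is associated with $\theta$ and has factor set $\alpha$. The rest is Clifford theory.
\end{proof}

From now on we consider ordinary characters of $S\lhd H$. By \eqref{Ainf} every $H$-orbit in $\Irr(S)$ contains a standard character. The description of stabilizers and cocycles above applies with $H$ and $Z:=\Z(\bH^*)^{F^*}=\Irr(D)$ in place of $\wt G$ and $\Irr(\wt G/G)$. With one exception, every cocycle occurs.

\begin{prop}\label{realize}
Let $E_0\le E$, let $D_0\le D$ be $E_0$-stable, and let $\lambda\colon E_0\to\Irr(D_0)$ be a $1$-cocycle. There is a standard $\chi\in\Irr(S)$ with $D_\chi=D_0$ and $E_\chi\ge E_0$ having $\lambda$ as a cocycle, if and only if the following does not hold:
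\begin{itemize}
\item[$(\dagger)$] $|D_0|=2$, the group $E_0$ contains a graph automorphism $\gamma$ of order $2$ with $\lambda_\gamma\ne1$, and $\bG$ is of type $\mathsf A_{n-1}$ with $|D|=n$ or of type $\mathsf D$ with $|D|=4$.
\end{itemize}
\end{prop}

\begin{proof}
Let $Z_0\le Z$ be the annihilator of $D_0$, so that $\Irr(D_0)=Z/Z_0$. The group $\bH^*$ is simply connected. Fix an embedding $\FF^\times\to\CC^\times$. For each node $i$ of the Dynkin diagram of $\bH^*$, the fundamental weight $\varpi_i$ then restricts to a character of $Z$, that is, to an element $d_i\in D$. Every non-trivial element of $D$ is some $d_i$, because every non-zero coset of the root lattice contains a fundamental weight.

\smallskip
\emph{Assume that $(\dagger)$ does not hold.} Let $I$ be the set of nodes $i$ such that $d_i\in D_0$ and $\lambda_\gamma(d_i)=1$ for every graph automorphism $\gamma\in E_0$ fixing $i$. It is a union of $\gamma_0$-orbits, and the cocycle identity shows that $E_0$ permutes these orbits.

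We claim that the $d_i$ with $i\in I$ generate $D_0$. This is clear unless $D_0\neq1$ and $E_0$ contains a non-trivial graph automorphism. The remaining cases are as follows.
\begin{itemize}[nosep]
\item In type $\mathsf A_{n-1}$ we have $D_0=\spa{d_j}$ with $j=|D:D_0|$. The graph automorphism fixes the node $j$ only if $j=n/2$, which forces $|D|=n$ and $|D_0|=2$. As $(\dagger)$ fails, $j\in I$.
\item In type $\mathsf E_6$, and in type $\mathsf D$ when $D_0=D$ is cyclic, $D_0=\spa{d_i}$ for an end node $i$ fixed by no non-trivial graph automorphism.
\item In type $\mathsf D$ with $|D|=4$ and $|D_0|=2$, the end node $i$ with $D_0=\spa{d_i}$ lies in $I$ because $(\dagger)$ fails.
\item If $D_0=D$ is not cyclic, all three end nodes lie in $I$. Indeed, if $\gamma\ne1$ fixes the end node $i$, then $\gamma^2=1$ and $d_i=x\,{}^\gamma x$ for some $x\in D$. Thus $\lambda_\gamma(d_i)=(\lambda_\gamma{}^\gamma\lambda_\gamma)(x)=1$.
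\end{itemize}

By \cite[\S6]{St65}, the fundamental characters identify the semisimple classes of $\bH^*$ with the tuples $y=(y_i)$ over $\FF$ indexed by the nodes. The Frobenius map raises the coordinates to the $p$-th power, graph automorphisms permute them, and $z\in Z$ multiplies $y_i$ by $\varpi_i(z)$. Since centralizers of semisimple elements are connected, the semisimple classes of $H^*$ correspond to the $F^*$-fixed tuples. Those supported on $I$ form an additive group
$$Y=\bigoplus_\omega Y_\omega,\qquad Y_\omega\cong\FF_{q^{|\omega|}},$$
where $\omega$ runs over the $\gamma_0$-orbits in $I$. The group $Z_0$ acts trivially on $Y$. So $e*y:=\lambda_e^{-1}\cdot{}^ey$ defines an additive action of $E_0$ on $Y$ that permutes the summands.

The stabilizer of $\omega$ acts semilinearly on the field $Y_\omega$. An element acting linearly is a graph automorphism fixing the nodes in $\omega$, and it acts trivially by the definition of $I$. By Hilbert's Theorem~90, the stabilizer therefore fixes a non-zero element of $Y_\omega$. Summing the translates of such elements, we find an $E_0$-fixed $y\in Y$ whose support is exactly $I$.

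Let $s\in H^*$ lie in the corresponding class and put $\wt\chi=\chi_{s,1}$. By the claim and \eqref{JD}, the stabilizer of $\wt\chi$ in $Z$ is $Z_0$, and ${}^e\wt\chi=\lambda_e\wt\chi$ for $e\in E_0$. A standard character below $\wt\chi$ has the required properties.

\smallskip
\emph{Assume that $(\dagger)$ holds.} Here $Z_0$ has index $2$ in $Z$. It suffices to show that every class of pairs $(s,\psi)$ fixed by $Z_0$ is fixed by $\gamma$, since this forces $\lambda_\gamma=1$ for any cocycle of $\chi$.

In type $\mathsf A_{n-1}$, the group $Z_0$ consists of the scalars of order dividing $n/2$. So the characteristic polynomial of $s$ is $x^n+ax^{n/2}+1$ for some $a$, and $\gamma$ fixes the class of $s$. If this polynomial has no multiple root, then $\psi=1$. Otherwise $\mathrm C_{\bH^*}(s)$ has $n/2$ components of type $\mathsf A_1$, permuted transitively by $Z_0$. Then $\psi$ is the trivial or the Steinberg character. In each case $\gamma$ fixes the class of $(s,\psi)$.

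In type $\mathsf D$, write $H^*=\operatorname{Spin}(W)$ for a quadratic space $W$ over $\FF_q$, chosen so that $\gamma$ is induced by an isometry of determinant $-1$. Then $Z_0=\spa{h_0}$, where $h_0$ is the scalar $-1$ of the Clifford algebra. Since $s$ and $h_0s$ are conjugate, the image of $s$ in the algebraic special orthogonal group has a disconnected centralizer. So its eigenspaces $W_+$ and $W_-$ for $1$ and $-1$ are both non-zero. They are non-degenerate of even dimension. Let $\rho_\pm$ be conjugation in the Clifford algebra by an anisotropic vector of $W_\pm$. Then $\rho_+(s)=s$ and $\rho_-(s)=h_0s$.

Inner and diagonal automorphisms of $H^*$ fix every class of pairs. Indeed, up to an inner automorphism they fix $s$ and act diagonally on its centralizer. Applying this to $\rho_+\rho_-$ shows that $(h_0s,{}^{\rho_+\rho_-}\psi)$ is conjugate to $(s,\psi)$, hence to $(h_0s,\psi)$. So $\rho_+\rho_-$ fixes $\psi$.

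Now $\psi$ can be viewed as a unipotent character of $\SO(W_+)\times\SO(W_-)\times C$, where $C$ is a product of general linear and unitary groups. The automorphism $\rho_+$ acts only on the first factor and $\rho_-$ only on the second. Therefore $\rho_+$ fixes $(s,\psi)$. Since $\gamma$ differs from $\rho_+$ by inner and diagonal automorphisms, it fixes the class of $(s,\psi)$.
\end{proof}

\section{Proof of Theorem C and some corollaries}

We use the following facts from \cite[2.5.12]{GLS3}. If $\gamma_0\ne1$ then $E$ is cyclic. Otherwise $E=\Phi\times\Gamma$, where $\Phi$ is cyclic of order $f$ and generated by $F_p$. The group $D$ is cyclic, and inverted by every graph automorphism of order $2$, unless $S=\mathrm P\Omega^+_{4m}(q)$ with $m\ge2$ and $q$ odd. In that case $D$ is a Klein four-group centralized by $\Phi$, and it is a free $\FF_2\spa\gamma$-module for every graph automorphism $\gamma$ of order $2$.

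Let $\chi\in\Irr(S)$ be standard with cocycle $\lambda$, and let $de$ and $d'e'$ be commuting elements of $D_\chi\rtimes E_\chi$. A coboundary is symmetric on commuting pairs. So Lemma~\ref{glue} shows that
\begin{equation}\label{comm}
\lambda_e({}^ed')\ne\lambda_{e'}({}^{e'}d)\quad\Longrightarrow\quad c_{\spa{de,\,d'e'}}(\chi)\neq1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ThC}]
Corollary~\ref{maxext} shows that (i) implies (ii). The converse follows by taking $\ell\nmid|X|$.

\smallskip
\emph{(iii) implies (i).} Let $\chi\in\Irr(S)$ and let $V$ be a Sylow $r$-subgroup of $X_\chi/S$. Conditions (a)--(c) pass to subgroups and to conjugates. So $V$ satisfies one of them, and we may assume that $\chi$ is standard. We show that $c_V(\chi)=1$.

In case (a) we have $H^2(V,\CC^\times)=1$.

In case (b) we may assume that $V$ is not cyclic. If $r$ is odd, this forces $r=3$ and type $\mathsf D_4$, so $D_r=1$. If $r=2$ then $|D_r|\le2$. In both cases $E$ centralizes $D_r$. Hence $V$ is conjugate into $E$ by an element of $D_{r'}$, and so $V\le(D_\chi)_{r'}\rtimes E_\chi$. By Sylow's theorem, $V$ is conjugate inside this group to a subgroup of $E_\chi$, where the Clifford class is trivial.

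In case (c), if $\gamma\notin E_\chi$ then $V\le D_\chi$ and we are done. If $\gamma\in E_\chi$, then by Lemma~\ref{glue} it suffices to find a cocycle of $\chi$ with $\lambda_\gamma=1$. This is clear for $D_\chi=1$. For $|D_\chi|=2$ it follows from Proposition~\ref{realize}. For $D_\chi=D$ it follows from $H^1(\spa\gamma,\Irr(D))=1$.

\smallskip
\emph{(i) implies (iii).} Let $V\le\Out(S)$ be an $r$-subgroup satisfying none of (a)--(c), and let $E_V$ be its image in $E$. In each case below we give a triple $(E_0,D_0,\lambda)$ that does not satisfy $(\dagger)$, and two commuting elements of $V\cap(D_0\rtimes E_0)$ to which \eqref{comm} applies. By Proposition~\ref{realize}, (i) then fails whenever $V\le X/S$. We are free to replace $V$ by a conjugate.

\smallskip
\emph{Case 1: $V\cap D=1$.} Then $V\cong E_V$ is not cyclic. Moreover $r$ divides $|D|$, since otherwise (b) would hold by Sylow's theorem. Hence $r=2$, $\gamma_0=1$ and $E_V=\spa\phi\times\spa\gamma$, with $1\ne\phi\in\Phi$ and $\gamma$ a graph automorphism of order $2$. Write $V=\{\delta(e)e\mid e\in E_V\}$ for a cocycle $\delta\colon E_V\to D$. We take $E_0=E_V$ and the elements $\delta(\phi)\phi$ and $\delta(\gamma)\gamma$.

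Suppose first that $D$ is cyclic and that $\delta$ takes a value that is not a square. Take $D_0=D$ and let $\varepsilon$ be its character of order $2$. If $\varepsilon(\delta(\gamma))=-1$, take $(\lambda_\phi,\lambda_\gamma)=(\varepsilon,1)$. Otherwise $\varepsilon(\delta(\phi))=-1$, and we take $(\lambda_\phi,\lambda_\gamma)=(1,\varepsilon)$. Note that $(\dagger)$ never holds when $D_0=D$.

In the remaining cases take $D_0=[D,\gamma]$. If $D$ is cyclic, then $D_0$ is the group of squares and contains the values of $\delta$. Its order is even, since otherwise $4\nmid|D|$ and $V$ is conjugate into $E$, which is (b). If $D$ is not cyclic, we conjugate $V$ so that $\delta(\gamma)=1$. Then $\delta(\phi)\in\mathrm C_D(\gamma)=D_0$.

In both situations $D_0$ is cyclic of even order and contains $\delta(E_V)$ and $[D,E_V]$. Conjugating $V$ by a suitable element of $D$, we may assume that $\delta(\gamma)$ generates $D_0$. We then take $(\lambda_\phi,\lambda_\gamma)=(\varepsilon,1)$, where $\varepsilon\in\Irr(D_0)$ has order $2$.

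\smallskip
\emph{Case 2: $V\cap D\neq1$ and $D$ is cyclic.} Let $d\in V\cap D$ have order $r$. It is central in $V$. As (a) fails, $V$ has a second subgroup of order $r$. It is generated by some $d'e$ with $d'\in D$ and $e\in E$ of order $r$. Take $E_0=\spa e$. By \eqref{comm} it is enough to arrange that $d,d'\in D_0$ and $\lambda_e(d)\ne1$.

If $r=2$ and $e$ inverts $D_2$, take $D_0=D$ and let $\lambda_e$ be faithful on $D_2$ and trivial on $D_{2'}$. This defines a cocycle because $\lambda_e\,{}^e\lambda_e=1$.

Otherwise $e$ is not a graph automorphism. After conjugation by $D$ we may assume $d'\in D_r$. If $e$ centralizes $D_r$, then $d'^r=1$ and so $d'\in\spa d$. If not, $e$ acts on $D_r\cong\mathbb Z/r^a\mathbb Z$ as multiplication by some $u$. Here $u=1+jr^{a-1}$ with $r\nmid j$ and $a\ge2$ if $r$ is odd, and $u=\pm1+2^{a-1}$ with $a\ge3$ if $r=2$. In each case the kernel of $1+u+\dots+u^{r-1}$ equals the image of $u-1$. So $H^1(\spa e,D_r)=1$, and after conjugation $d'=1$. We can therefore take $D_0=\spa d$ and $\lambda_e$ faithful.

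\smallskip
\emph{Case 3: $V\cap D\neq1$ and $D$ is not cyclic.} Here $r=2$. Suppose that $E_V$ contains an involution $\phi\in\Phi$. Then $V$ contains commuting elements $d\ne1$ and $d'\phi$ with $d,d'\in D$. Take $E_0=\spa\phi$, $D_0=D$ and any $\lambda_\phi$ with $\lambda_\phi(d)=-1$.

Otherwise $E_V$ embeds in $\Gamma$. Since (c) fails, $E_V=\spa e$ with $e=\phi\gamma$, where $\phi\in\Phi$ and $\gamma\in\Gamma$ are both involutions. The group $D\rtimes\spa e$ is dihedral of order $8$. Its subgroup $V$ is not cyclic and not contained in $D$, so it contains $\mathrm C_D(e)\times\spa e$. Take $E_0=\spa e$, $D_0=\mathrm C_D(e)$ and $\lambda_e\ne1$, and apply \eqref{comm} to $e$ and the generator of $D_0$.
\end{proof}

\begin{cor}
Every irreducible character of $S$ extends to its inertia group in $\Aut(S)$ if and only if $|D|$ and $|E|$ are coprime, or $S=\mathrm P\Omega^+_{4m}(q)$ with $m\ge2$ and $q$ an odd non-square. In these cases the same holds for Brauer characters at every prime.
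\end{cor}

\begin{proof}
If $|D|$ and $|E|$ are coprime, then $D$ is cyclic and every Sylow subgroup of $\Out(S)$ satisfies (a) or (b). If a prime $r$ divides both, a Sylow $r$-subgroup meets $D$ and has more than one subgroup of order $r$, so only (c) can hold. It holds exactly when $D$ is not cyclic and $f$ is odd. In that case the Sylow subgroups for odd primes satisfy (b).
\end{proof}

For $X=H$ the next statement is Lusztig's theorem. It describes all other almost simple groups with socle $S$ that share this property.

\begin{cor}
Let $S\le X\le\Aut(S)$. All irreducible characters of $X$ have multiplicity free restriction to $S$ if and only if $X/S$ is abelian and satisfies Theorem~\ref{ThC}(iii). The same then holds for Brauer characters at every prime.
\end{cor}

\begin{proof}
The characters above $1_S$ show that $X/S$ must be abelian. For an abelian quotient, Clifford theory shows that restrictions are multiplicity free exactly when all irreducible characters of $S$ extend to their inertia groups.
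\end{proof}

\begin{rem}
The multiplicities are unbounded even when $X/S$ is abelian. Let $n\ge2$, let $q_0\equiv1\pmod n$ be a prime power, and let $S=\mathrm{PSL}_n(q_0^n)$. The field automorphism $\phi$ of order $n$ centralizes $D\cong\mathbb Z/n\mathbb Z$. Proposition~\ref{realize} with $D_0=D$ and $\lambda_\phi$ faithful gives a character $\chi$ whose Clifford class on $X/S=D\times\spa\phi$ is non-degenerate. There is a single irreducible character of $X$ above $\chi$, and it restricts to $n\chi$.

Finally, consider Case 1 for $S=\mathrm P\Omega^+_{4m}(q)$. The element $s$ used there is conjugate to $h_0s$ and to $\gamma(s)$, while $\phi(s)$ is conjugate to $zs$ for some central $z\notin\spa{h_0}$. Its image in the adjoint group lies in a class of the kind studied in \cite[Cor.~3.2]{CS22}.
\end{rem}

\begin{thebibliography}{CS17b}

\bibitem[BS22]{BS22} J. Brough, B. Sp\"ath, A criterion for the inductive Alperin weight condition, \emph{Bull. Lond. Math. Soc.} 54 (2022).

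\bibitem[CS13]{CS13} M. Cabanes, B. Sp\"ath, Equivariance and extendibility in finite reductive groups with connected center, \emph{Math. Z.} 275 (2013).

\bibitem[CS17a]{CS17a} M. Cabanes, B. Sp\"ath, Equivariant character correspondences and inductive McKay condition for type $\mathsf A$, \emph{J. reine angew. Math.} 728 (2017).

\bibitem[CS17b]{CS17b} M. Cabanes, B. Sp\"ath, Inductive McKay condition for finite simple groups of type $\mathsf C$, \emph{Represent. Theory} 21 (2017).

\bibitem[CS19]{CS19} M. Cabanes, B. Sp\"ath, Descent equalities and the inductive McKay condition for types $\mathsf B$ and $\mathsf E$, \emph{Adv. Math.} 356 (2019).

\bibitem[CS22]{CS22} M. Cabanes, B. Sp\"ath, On semisimple classes and component groups in type $\mathsf D$, arXiv:2209.13922.

\bibitem[CS24]{CS24} M. Cabanes, B. Sp\"ath, The McKay conjecture on character degrees, arXiv:2410.20392.

\bibitem[DM90]{DM90} F. Digne, J. Michel, On Lusztig's parametrization of characters of finite groups of Lie type, \emph{Ast\'erisque} 181--182 (1990).

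\bibitem[DM25]{DM25} F. Digne, J. Michel, Centralisers of semi-simple elements are semidirect products, arXiv:2512.19164.

\bibitem[FLZ22]{FLZ22} Z. Feng, Z. Li, J. Zhang, Jordan decomposition for weights and the blockwise Alperin weight conjecture, \emph{Adv. Math.} 408 (2022).

\bibitem[FLZ23]{FLZ23} Z. Feng, Z. Li, J. Zhang, Morita equivalences and the inductive blockwise Alperin weight condition for type $\mathsf A$, \emph{Trans. Amer. Math. Soc.} 376 (2023).

\bibitem[FS23]{FS23} Z. Feng, B. Sp\"ath, Unitriangular basic sets, Brauer characters and coprime actions, \emph{Represent. Theory} 27 (2023).

\bibitem[Ge93]{Ge93} M. Geck, Basic sets of Brauer characters of finite groups of Lie type II, \emph{J. London Math. Soc.} 47 (1993).

\bibitem[GLS]{GLS3} D. Gorenstein, R. Lyons, R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem[Is74]{Is74} I. M. Isaacs, Lifting Brauer characters of $p$-solvable groups, \emph{Pacific J. Math.} 53 (1974).

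\bibitem[Is76]{Is76} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem[Lu88]{Lu88} G. Lusztig, On the representations of reductive groups with disconnected centre, \emph{Ast\'erisque} 168 (1988).

\bibitem[Ma17]{Ma17} G. Malle, Cuspidal characters and automorphisms, \emph{Adv. Math.} 320 (2017).

\bibitem[Na98]{Na98} G. Navarro, \emph{Characters and Blocks of Finite Groups}, Cambridge University Press, 1998.

\bibitem[Sp12]{Sp12} B. Sp\"ath, Inductive McKay condition in defining characteristic, \emph{Bull. Lond. Math. Soc.} 44 (2012).

\bibitem[Sp25]{Sp25} B. Sp\"ath, Extensions of characters in type $\mathsf D$ and the inductive McKay condition, II, \emph{Invent. Math.} (2025).

\bibitem[St65]{St65} R. Steinberg, Regular elements of semisimple algebraic groups, \emph{Publ. Math. IH\'ES} 25 (1965).

\bibitem[Zh26]{Zh26} B. Zhang, On the inductive blockwise Alperin weight condition for type $\mathsf B$ and type $\mathsf C$, arXiv:2609.24774.

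\end{thebibliography}
\end{document}
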